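\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem*{plainthm}{Theorem}
\newtheorem*{plaincor}{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\begin{document}

\title{Carlson's Theorem in Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when a holomorphic function of exponential type in
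$n$ variables, with a given convex bound on its growth along the
imaginary subspace, is determined by its values at the lattice points of
a cone. For entire functions and a whole lattice $L$, the convex set
prescribing the growth must fit inside a parallelepiped which tiles
$\IR^n$ under $2\pi L^*$. When $n\ge2$ this is strictly stronger than the
packing condition of sampling theory. The same criterion decides when
Cartwright's theorem holds for a lattice.
\end{abstract}

\maketitle

\section{Introduction}

Carlson's theorem \cite{Carlson} says that a function of exponential type
on the right half-plane is determined by its values at $0,1,2,\ldots$,
provided its type along the imaginary axis is less than $\pi$. Its
usefulness comes from the fact that the type in the real direction may be
arbitrarily large.

In $n$ variables the half-plane becomes the tube $\Gamma+i\IR^n$ over a
convex cone $\Gamma$, the integers become a lattice $L$, and the interval
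$(-\pi,\pi)$ becomes a bounded open convex set $Q\subset\IR^n$. One
considers the class $\cE(\Gamma,Q)$ of functions of exponential type on
the tube such that
\begin{equation}\label{eq: intro}
|f(i\eta)|\le M\exp\Bigl(\max_{x\in K}\,\eta\cdot x\Bigr)
\qquad(\eta\in\IR^n)
\end{equation}
for some compact $K\subset Q$. The problem is to decide for which $Q$
such functions are determined by their values on the lattice.

There is a standard sufficient condition, found by applying Carlson's
theorem to one variable at a time. Write
$w(v)=\sup_Q v\cdot x-\inf_Q v\cdot x$ for the width of $Q$. Then it is
enough for $L$ to have a basis of vectors $k\in\Gamma$ with
$w(k)\le2\pi$. Statements of this product type are found in
Avanissian--Gay \cite{AG}, and are used for instance in harmonic analysis
on symmetric spaces \cite[\S7]{OS}. Other sufficient conditions, in terms
of density and spacing and valid for more general sets than lattices, are
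due to Ronkin \cite{Ronkin}, Berndtsson \cite{Be} and
Logvinenko--Russakovskii \cite{LR}. There is also an evident necessary
condition: the translates of $Q$ by $2\pi L^*$ must be disjoint, where
$L^*$ is the dual lattice. For band-limited functions this packing
condition is the whole answer, by the sampling theorem \cite{PM}. The
product and packing conditions coincide when $n=1$ but not when $n\ge2$,
and we know of no earlier criterion which is both necessary and
sufficient.

Our purpose is to give such a criterion. It turns out to be neither of
the two conditions above. We allow the zeros to be prescribed only in a
smaller cone $\Delta$, so as to include entire functions vanishing on
$\IN^n$. Thus let $\Delta\subset\Gamma\subset\IR^n$ be closed convex
cones with non-empty interior.

\begin{plainthm}
The zero function is the only member of $\cE(\Gamma,Q)$ vanishing on
$L\cap\Delta$ if and only if there are a basis $k_1,\ldots,k_n$ of $L$
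and vectors $v_1,\ldots,v_n$ such that
\begin{equation}\label{eq: criterion}
\boxed{\ \ v_j\in(k_j+V_{j-1})\cap\Gamma\cap\overline{\Delta+V_{j-1}}
\quad\text{and}\quad w(v_j)\le2\pi\ \ }
\end{equation}
for all $j$, where $V_j=\IR k_1+\cdots+\IR k_j$ and $V_0=0$.
\end{plainthm}

(Theorem \ref{thm: main} below is more precise: when uniqueness fails it
identifies the points over the interior of $\Delta$ at which $f$ is still
determined.) If $\Delta=\Gamma=\IR^n$ the cones disappear from
\eqref{eq: criterion} and the result takes a geometric form.

\begin{plaincor}
The entire functions in $\cE(\IR^n,Q)$ are determined by their values on
$L$ if and only if $Q$ is contained in a parallelepiped whose translates
by $2\pi L^*$ tile $\IR^n$.
\end{plaincor}

For example let $L\subset\IR^2$ be the hexagonal lattice with unit
spacing, and consider entire functions of exponential type with
$|f(i\eta)|\le Me^{c|\eta|}$. Those which are bounded on $\IR^2$ are
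determined by $L$ whenever $c<2\pi/\sqrt3$. However for every $c>\pi$
there is a non-zero function in this class vanishing on $L$. For suitable
lattices in $\IR^n$ the ratio between the two critical types is at least
a constant times $n$.

The sufficiency of \eqref{eq: criterion} is a refinement of the usual
induction on the variables, and the substance of the theorem is its
necessity. By duality this amounts to a maximum principle, proved in
Section \ref{sn: max}. In the simplest case it says that if every
hyperplane meets $Q+2\pi L^*$, then a trigonometric polynomial is bounded
on all of $\IR^n$ by its maximum on a fixed compact subset of the tube
$Q+i\IR^n$, even though the translates of this tube may be disjoint.

Several known ideas lie behind this. That disjoint convex sets can have a
non-trivial polynomial hull was found by Kallin \cite{Kallin}, and Rosay
\cite{Rosay} studied the phenomenon for disconnected tubes. Our argument
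combines Bochner's tube theorem \cite{Bochner} with quadratic analytic
discs of the kind familiar from its proof \cite[\S2.5]{Hor}. The link
between lattice width and hyperplanes missing a lattice of convex sets is
standard in the geometry of numbers, cf.\ \cite{KL}.

In Section \ref{sn: bounded} we show that the condition in the corollary
is also the exact condition for Cartwright's theorem, in which vanishing
is replaced by boundedness. Our counterexamples come from the
Hahn--Banach theorem and are not given by formulae. We do not address the
different problem in which the type in the real directions is also fixed
in advance.

\section*{Notation/Conventions}

Throughout, $L\subset\IR^n$ is a lattice of rank $n$, with dual
$L^*=\{x\mid x\cdot L\subset\IZ\}$, and $Q\subset\IR^n$ is non-empty,
bounded, open and convex. The cones $\Delta\subset\Gamma$ are closed and
convex, have non-empty interior and may equal $\IR^n$. The dot product is
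extended bilinearly to $\IC^n$, and $V_\IC=V+iV$ for a subspace
$V\subset\IR^n$. We write $\IN=\{0,1,2,\ldots\}$.

The support function of a bounded set $K$ is
$h_K(\eta)=\sup_{x\in K}\eta\cdot x$. Thus $w(v)=h_Q(v)+h_Q(-v)$ is a
norm. Since $Q$ is open, $h_K(v)+h_K(-v)<w(v)$ for compact $K\subset Q$
and $v\ne0$.

For $\zeta=\xi+i\eta$ and $z=x+iy$ in $\IC^n$ put
$$e_\zeta(z)=\exp(-i\,\zeta\cdot z),\qquad\text{so that}\qquad
|e_\zeta(z)|=\exp(\xi\cdot y+\eta\cdot x).$$

Let $T_\Gamma=\Gamma+i\IR^n$, let
$\Gamma^\circ=\{y\mid\xi\cdot y\le0\text{ for all }\xi\in\Gamma\}$ be the
polar cone, and set
$$Y_s=\{y\in\IR^n\mid\dist(y,\Gamma^\circ)\le s\}.$$
(If $\Gamma=\IR^n$ this is the closed ball of radius $s$.) We use three
elementary facts. If $\xi\in\Gamma$ then $\xi\cdot y\le s|\xi|$ on $Y_s$.
If $\xi\in\inte\Gamma$ then $\xi\cdot y\le c_1-c_2|y|$ on $Y_s$, with
$c_2>0$. Finally if $\dist(y,\Gamma^\circ)=s>0$ and $y_0$ is the nearest
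point of $\Gamma^\circ$, then $y=y_0+s\theta$ for a unit vector
$\theta\in\Gamma$.

\section{Carlson Classes}

\begin{defn}
The {\em Carlson class} $\cE(\Gamma,Q)$ consists of the continuous
functions $f:T_\Gamma\to\IC$, holomorphic in the interior, for which there
are positive constants $A,M$ and a non-empty compact set $K\subset Q$ with
\begin{equation}\label{eq: class}
|f(\zeta)|\le Me^{A|\zeta|}\quad(\zeta\in T_\Gamma),\qquad
|f(i\eta)|\le Me^{h_K(\eta)}\quad(\eta\in\IR^n).
\end{equation}
A subset of $T_\Gamma$ is a {\em uniqueness set} if no non-zero member of
the class vanishes on it.
\end{defn}

\begin{eg}[Aliasing]
If $x$ and $x+\lambda$ lie in $Q$, with $0\ne\lambda\in2\pi L^*$, then
$f(\zeta)=e_\zeta(x)-e_\zeta(x+\lambda)$ is a non-zero member of
$\cE(\Gamma,Q)$ vanishing on $L$. This is the necessity of the packing
condition.
\end{eg}

\begin{eg}[Transforms of functionals]\label{eg: transform}
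Let $K\subset Q$ be compact, let $\rho>0$, and let $\cB$ be the Banach
space of bounded continuous functions on $K+iY_\rho$. If
$\re\zeta\in\inte\Gamma$ then $e_\zeta$ decays exponentially on this set,
and so $\zeta\mapsto e_\zeta$ is a holomorphic map
$\inte T_\Gamma\to\cB$. Given a continuous linear functional $\mu$ on
$\cB$ and $\xi_0\in\inte\Gamma$, the function
$f(\zeta)=\mu(e_{\zeta+\xi_0})$ is therefore holomorphic near $T_\Gamma$.
It lies in $\cE(\Gamma,Q)$, since
\begin{equation}\label{eq: strong bound}
|f(\xi+i\eta)|\le\|\mu\|\,e^{\rho|\xi_0|}
\exp\bigl(\rho|\xi|+h_K(\eta)\bigr)\qquad(\xi\in\Gamma).
\end{equation}
\end{eg}

We need two classical theorems.

\begin{thm}[Carlson \cite{Carlson}, see {\cite[\S9.2]{Boas}}]
\label{thm: carlson}
Suppose $\varphi$ is holomorphic and of exponential type on $\re t\ge0$,
and $\varphi(i\tau)=O(e^{a|\tau|})$ for real $\tau$, with $a<\pi$. If
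$\varphi$ vanishes on $\IN$ then $\varphi=0$.
\end{thm}

This will be applied along lines which do not pass through the origin.
The next lemma, proved in the appendix, allows us to do so.

\begin{lem}\label{lem: line}
Let $f$ satisfy \eqref{eq: class} and let $0\ne v\in\Gamma$ have
$w(v)\le2\pi$. There are $c\in\IR$ and $a<\pi$, depending only on $K$ and
$v$, such that for each $\zeta\in\inte T_\Gamma$ the function
$\varphi(t)=e^{ict}f(\zeta+tv)$ satisfies
$\varphi(i\tau)=O(e^{a|\tau|})$.
\end{lem}

\begin{thm}[Bochner \cite{Bochner}, see {\cite[Theorem 2.5.10]{Hor}}]
If $U\subset\IR^n$ is open and connected then every holomorphic function
on $U+i\IR^n$ extends holomorphically to $\conv(U)+i\IR^n$.
\end{thm}

\begin{cor}\label{cor: bochner}
Let $U$ be open and connected and let $C\subset\conv(U)$ be compact.
There are a compact set $U'\subset U$ and a number $\ell$ such that
$$|g(x+iy)|\le\sup\{|g(p+iy')|\ \bigl\vert\ p\in U',\ |y'-y|\le\ell\}$$
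for all entire functions $g$, all $x\in C$ and all $y\in\IR^n$.
\end{cor}

\begin{proof}
Restriction from the larger tube to the smaller is a continuous bijection
of Fr\'echet spaces, so its inverse is continuous. This gives the
inequality for $y=0$ up to a constant factor. Applying it to the powers
of $g$ removes the constant, and translating $g$ by $iy$ gives the general
case.
\end{proof}

\section{Common Zeros}

We now find the points at which a function vanishing on $L\cap\Delta$ is
forced to vanish. They are described by a subspace $W$, defined as follows.

\begin{defn}
Given a subspace $V\subset\IR^n$, a vector $v$ is {\em $V$-admissible} if
$$v\in(L+V)\cap\Gamma\cap\overline{\Delta+V}\qquad\text{and}\qquad
w(v)\le2\pi.$$
Let $W$ be the smallest subspace which contains all of its own admissible
vectors.
\end{defn}

To see that $W$ exists, start with $V_0=0$ and, for as long as possible,
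choose a $V_{j-1}$-admissible vector $v_j\notin V_{j-1}$ and put
$V_j=V_{j-1}+\IR v_j$. The process stops at a subspace containing all of
its admissible vectors. Enlarging $V$ can only enlarge the set of
$V$-admissible vectors, so by induction any other such subspace contains
each $V_j$. Hence the process stops at $W$, whatever choices are made.
Note that each $V_j$, and in particular $W$, is spanned by vectors of $L$.

\begin{thm}\label{thm: main}
Let $\zeta_0\in\IC^n$ have real part in $\inte\Delta$. Every
$f\in\cE(\Gamma,Q)$ which vanishes on $L\cap\Delta$ also vanishes at
$\zeta_0$ if and only if
$$\zeta_0\in L+W_\IC.$$
\end{thm}

The theorem of the introduction is the following consequence.

\begin{cor}\label{cor: criterion}
The set $L\cap\Delta$ is a uniqueness set for $\cE(\Gamma,Q)$ if and only
if $W=\IR^n$, and this holds if and only if there are $k_j,v_j$ as in
\eqref{eq: criterion}.
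\end{cor}

\begin{proof}
The first equivalence is immediate, since $L+W_\IC$ has empty interior
unless $W=\IR^n$. Given \eqref{eq: criterion}, each $v_j$ is
$V_{j-1}$-admissible and $V_j=V_{j-1}+\IR v_j$, so $W=\IR^n$.

Conversely suppose the above process reaches $V_n=\IR^n$. Choose a basis
of $L$ with $L\cap V_j=\IZ k_1+\cdots+\IZ k_j$. Then
$v_j\in m_jk_j+V_{j-1}$ for non-zero integers $m_j$, which become positive
after changing the signs of some $k_j$. The vectors $v_j/m_j$ satisfy
\eqref{eq: criterion}.
\end{proof}

We work out some special cases first, and then prove Theorem
\ref{thm: main}.

\begin{cor}\label{cor: tiling}
The lattice $L$ is a uniqueness set for $\cE(\IR^n,Q)$ if and only if $Q$
lies in a parallelepiped whose translates by $2\pi L^*$ tile $\IR^n$.
\end{cor}

\begin{proof}
Any open parallelepiped has the form
$$\Pi=\{x\mid a_j<v_j\cdot x<a_j+2\pi\text{ for all }j\}$$
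with $v_1,\ldots,v_n$ independent. The $a_j$ can be chosen so that
$Q\subset\Pi$ exactly when $w(v_j)\le2\pi$ for all $j$. Let $k_i$ be a
basis of $L$, with dual basis $k_i^*$. The map
$x\mapsto(v_j\cdot x/2\pi)_j$ takes $\Pi$ to a unit cube, and takes
$2\pi L^*$ to the lattice with basis matrix $(v_j\cdot k_i^*)$. The
conditions $v_j\in k_j+V_{j-1}$ say that this matrix is triangular with
ones on the diagonal. The unit cube tiles under any such lattice.
Conversely Haj\'os's theorem \cite{Hajos} says that any lattice under
which the unit cube tiles has a basis matrix of this form, after a
permutation of the coordinates.
\end{proof}

If $Q$ is a Euclidean ball and $\Delta=\Gamma=\IR^n$, the best choice of
$v_j$ is the component $\tilde k_j$ of $k_j$ orthogonal to $V_{j-1}$. Let
$$\beta(L)=\min_{k_1,\ldots,k_n}\ \max_j|\tilde k_j|,$$
where the minimum is over ordered bases of $L$. This is the Gram--Schmidt
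minimum of \cite{GPV}.

\begin{cor}\label{cor: ball}
Consider entire functions of exponential type with
$f(i\eta)=O(e^{c|\eta|})$. If $c<\pi/\beta(L)$ they are determined by
their values on $L$. If $c>\pi/\beta(L)$ they are not.
\end{cor}

\begin{proof}
The open ball of radius $r$ has $w(v)=2r|v|$, so it satisfies
\eqref{eq: criterion} exactly when $r\beta(L)\le\pi$. Take
$r=\pi/\beta(L)$ for the first statement and $r=c$ for the second.
\end{proof}

Let $m(L)$ be the length of a shortest non-zero vector of $L$. The packing
condition allows radii up to $\pi m(L^*)$, whereas $\beta(L)\ge m(L)$. The
hexagonal lattice with unit spacing has $\beta(L)=1$ and
$m(L^*)=2/\sqrt3$, which is the example of the introduction. For a
self-dual lattice the ratio of the two critical types is at least
$m(L)^2$, and by the Conway--Thompson theorem \cite[Ch.~II, \S9]{MH} this
can be of order $n$.

\begin{eg}
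Take $L=\IZ^2$ and $Q=\{|x_1-x_2|<\pi,\ |x_1+x_2|<2\pi\}$, so that
$$w(a,b)=\pi|a-b|+2\pi|a+b|.$$
The only non-zero lattice vectors with $w\le2\pi$ are $\pm(1,-1)$, so the
product condition fails. For $\Delta=\Gamma=\IR^2$ we may nevertheless
take $v_1=(1,-1)$ and $v_2=(\frac12,\frac12)$, and so $\IZ^2$ is a
uniqueness set for $\cE(\IR^2,Q)$. If instead $\Delta$ is the positive
quadrant then $W=0$. Thus the same class contains non-zero entire
functions vanishing on $\IN^2$.
\end{eg}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Suppose $f\in\cE(\Gamma,Q)$ vanishes on $L\cap\Delta$. For a subspace $V$
put
$$Z_V=\{\zeta\in L+V_\IC\mid
\re\zeta\in\inte\Gamma\cap(\inte\Delta+V)\}.$$
Then $f$ vanishes on $Z_0$, and we will show it vanishes on $Z_W$. It is
enough to pass from $Z_V$ to $Z_{V'}$, where $V'=V+\IR v$ and $v\ne0$ is
$V$-admissible.

First let $\zeta\in L+V'_\IC$ have real part in $\inte\Delta$. Then
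$\zeta+t_0v\in L+V_\IC$ for some $t_0\in\IC$. Since $v\in L+V$ we may add
any integer to $t_0$, and so we may assume $\re t_0\ge0$. The vector $v$
lies in the closure of each of the open convex cones $\inte\Gamma$ and
$\inte\Delta+V$, so adding a non-negative multiple of $v$ preserves both.
Hence
$$\zeta+(t_0+m)v\in Z_V\qquad\text{for all }m\in\IN.$$
By Lemma \ref{lem: line} and Theorem \ref{thm: carlson}, $f(\zeta+tv)=0$
for $\re t\ge\re t_0$. This function of $t$ is holomorphic on a half-plane
containing $0$ and $t_0$, so $f(\zeta)=0$.

Now let $\zeta$ be any point of $Z_{V'}$. The set
$(\zeta+V'_\IC)\cap\inte T_\Gamma$ is a convex domain in $\zeta+V'_\IC$.
Its points with real part in $\inte\Delta$ form a non-empty open subset,
on which $f$ has just been shown to vanish. Thus $f(\zeta)=0$, and this
proves the `if' part.

For the converse suppose $\zeta_0\notin L+W_\IC$, and define
$$\Lambda=\{\lambda\in W^\perp\mid\lambda\cdot L\subset2\pi\IZ\}.$$
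As $W$ is spanned by vectors of $L$, the orthogonal projection of $L$ to
$W^\perp$ is a lattice in $W^\perp$, and $\Lambda$ is $2\pi$ times its
dual. So $\Lambda$ is a lattice spanning $W^\perp$, and for
$\zeta\in\IC^n$
\begin{equation}\label{eq: duality}
\zeta\cdot\Lambda\subset2\pi\IZ\quad\Longleftrightarrow\quad
\zeta\in L+W_\IC.
\end{equation}
Let $\cP$ be the space of finite linear combinations of the $e_k$ with
$k\in L\cap\inte\Delta$. Its members are $\Lambda$-periodic. Fix
$k_0\in L\cap\inte\Delta$. By \eqref{eq: duality} the function
$e_{\zeta_0+k_0}$ is not $\Lambda$-periodic.

Choose a closed ball $C\subset Q$. Theorem \ref{thm: max} in the next
section provides a compact set $K$ with $C\subset K\subset Q$, and
$\rho\ge1$, such that
\begin{equation}\label{eq: max}
\sup_{C+W^\perp+iY_1}|g|\ \le\ \sup_{K+iY_\rho}|g|
\qquad\text{for all }g\in\cP.
\end{equation}
Form the space $\cB$ of Example \ref{eg: transform} with this $K$ and
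$\rho$. We claim $e_{\zeta_0+k_0}$ is not in the closure of $\cP$ in
$\cB$. Suppose on the contrary that $g_j\in\cP$ converge to it. By
\eqref{eq: max} the $g_j$ converge uniformly on the interior of
$C+W^\perp+iY_1$, which is a convex $\Lambda$-invariant domain. The limit
is holomorphic and $\Lambda$-periodic. It equals $e_{\zeta_0+k_0}$ on the
interior of $C+iY_1$, and hence on the whole domain, a contradiction.

The Hahn--Banach theorem now gives a continuous functional $\mu$ on $\cB$
which annihilates $\cP$ and has $\mu(e_{\zeta_0+k_0})=1$. The function
$f(\zeta)=\mu(e_{\zeta+k_0})$ is in $\cE(\Gamma,Q)$, and indeed satisfies
\eqref{eq: strong bound}. It has $f(\zeta_0)=1$, and it vanishes at each
$k\in L\cap\Delta$ because $k+k_0\in L\cap\inte\Delta$.
\end{proof}

\section{Maximum Principle}\label{sn: max}

It remains to establish \eqref{eq: max}. We keep the notation
$W,\Lambda,\cP$.

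\begin{thm}\label{thm: max}
For each compact $C\subset Q$ there are a compact set $K$ with
$C\subset K\subset Q$, and $\rho\ge1$, such that \eqref{eq: max} holds.
\end{thm}

The idea is to maximise $|g|$ over a tube of large height $s$, and to
consider the outward normal $\theta$ to $Y_s$ at a maximum point. The
translates of $Q$ can be joined up by segments perpendicular to $\theta$,
which we call {\em bridges}. Bochner's theorem moves the maximum onto $Q$
or onto a bridge, at a bounded cost in height. Over a bridge there is a
complex strip tangent to the boundary of the tube, and bending it slightly
inwards more than recovers this cost.

Let $\Theta$ be the compact set of unit vectors in
$\Gamma\cap\overline{\Delta+W}$. The following lemma is the only place
where we use that $W$ contains all of its admissible vectors.

\begin{lem}\label{lem: generators}
For each $\theta\in\Theta$ the group $\Lambda$ is generated by finitely
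many elements $\lambda$ with $|\theta\cdot\lambda|<w(\theta)$.
\end{lem}

\begin{proof}
This is clear if $\theta\cdot\Lambda=0$. Otherwise we claim there is
$\lambda_0\in\Lambda$ with $0<\theta\cdot\lambda_0<w(\theta)$. If not then
$\theta\cdot\Lambda=c\IZ$ for some $c\ge w(\theta)$, and
$v=2\pi\theta/c$ has $v\cdot\Lambda=2\pi\IZ$. By \eqref{eq: duality}, $v$
is in $L+W$, and it is not in $W$. As $w(v)\le2\pi$ it is $W$-admissible,
contrary to the definition of $W$.

Now subtract from each member of a basis of $\Lambda$ a multiple of
$\lambda_0$, so that its product with $\theta$ lies in
$[0,\theta\cdot\lambda_0)$. These elements, together with $\lambda_0$,
generate $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: max}]
We begin by choosing the bridges. Fix $\theta_0\in\Theta$ and generators
$\lambda_1,\ldots,\lambda_m$ as in Lemma \ref{lem: generators}. The set
$\theta_0\cdot Q$ is an open interval of length $w(\theta_0)$, so there are
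points
$$a_j\in Q,\quad b_j\in Q+\lambda_j\qquad\text{with}\qquad
\theta_0\cdot(b_j-a_j)=0.$$
The bridges are the segments $[a_j,b_j]$. Choose $\delta>0$ so that the
closed balls of radius $3\delta$ about the points $a_j$ and
$b_j-\lambda_j$ lie in $Q$. Let $N$ be the union of the open
$\delta$-neighbourhoods of the bridges. The set $Q\cup N$ is connected and
meets its translate by each $\lambda_j$. Therefore
$$U=(Q\cup N)+\Lambda$$
is open and connected, and $\conv(U)\supset\conv(Q+\Lambda)=Q+W^\perp$.
Also
$$\Omega=\{\theta\in\Theta\ \bigl\vert\
|\theta\cdot(b_j-a_j)|<\delta\text{ for all }j\}$$
is a neighbourhood of $\theta_0$ in $\Theta$. Cover $\Theta$ by finitely
many such neighbourhoods $\Omega_\alpha$, and label the associated objects
$\delta_\alpha,N_\alpha,U_\alpha$.

Let $P\subset Q$ be a compact convex set containing $C$ and all the balls
of radius $3\delta_\alpha$ just chosen, and put
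$$X=P+W^\perp.$$
This set is convex and $\Lambda$-invariant, so it contains the closed
$3\delta_\alpha$-neighbourhood of each bridge with label $\alpha$.
Moreover $X=X'+\Lambda$ for a compact set $X'\subset Q+W^\perp$.

Apply Corollary \ref{cor: bochner} to $X'$ and each $U_\alpha$, to obtain
compact sets $U'_\alpha\subset U_\alpha$ and a common constant $\ell\ge0$.
Each set $U'_\alpha\setminus(N_\alpha+\Lambda)$ is a compact subset of
$Q+\Lambda$. So they all lie in $K+\Lambda$ for some compact $K$ with
$P\subset K\subset Q$. By periodicity, for all $g\in\cP$, $x\in X$,
$y\in\IR^n$ and all $\alpha$,
\begin{equation}\label{eq: to bridges}
|g(x+iy)|\le\sup\{|g(p+iy')|\ \bigl\vert\
p\in K\cup N_\alpha,\ |y'-y|\le\ell\}.
\end{equation}

Next we fix the heights. Let $D$ bound the lengths of the bridges. Choose
$H$ so large that $\kappa=(\ell+3)/H^2$ satisfies $\kappa\le1$ and
$2\kappa H\le\delta_\alpha$ for all $\alpha$, and set
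$$s=\ell+3+H^2D^2,\qquad\rho=s+\ell+1+HD.$$
None of these choices depends on $g$. Now fix $g\in\cP$ and write
$$M(r)=\sup_{X+iY_r}|g|,\qquad M_0=\sup_{K+iY_\rho}|g|.$$
Each supremum $M(r)$ is attained, since $X$ is compact modulo $\Lambda$
and $g(x+iy)\to0$, uniformly in $x$, as $y\to\infty$ in $Y_r$. It suffices
to prove $M(s)\le M_0$, and the main step is the following.

\begin{lem}\label{lem: push}
If $x\in X$ and $\dist(y,\Gamma^\circ)=s$, then
$|g(x+iy)|\le\max\{M(r),M_0\}$ for some $r<s$.
\end{lem}

\begin{proof}
Write $y=y_0+s\theta$ with $y_0\in\Gamma^\circ$ and $\theta\in\Gamma$ a
unit vector.

Suppose first that $\theta\notin\Theta$. Separating $\theta$ from the cone
$\overline{\Delta+W}$ gives $u\in W^\perp$ with $\theta\cdot u>0$ and
$k\cdot u\le0$ for all $k\in\Delta$. For small $\epsilon>0$ we have
$r:=|s\theta-\epsilon u|<s$, and $y-\epsilon u\in Y_r$. The function
$$t\mapsto g\bigl(x+i(y-\epsilon u)+tu\bigr)$$
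is a linear combination of the exponentials $e^{-it\,k\cdot u}$, so it is
bounded on the upper half-plane. On the real axis its modulus is at most
$M(r)$, since $x+\IR u\subset X$. By the Phragm\'en--Lindel\"of principle
the same bound holds at $t=i\epsilon$, as required.

Now suppose $\theta\in\Omega_\alpha$. By \eqref{eq: to bridges} it is
enough to show
\begin{equation}\label{eq: goal}
|g(p+iy')|\le\max\{M(s-1),M_0\}
\end{equation}
whenever $p\in K\cup N_\alpha$ and $|y'-y|\le\ell$. If $p\in K$ this holds
because $y'\in Y_\rho$. Otherwise
$$p=a+q(b-a)+p',\qquad 0\le q\le1,\quad|p'|<\delta_\alpha,$$
for a bridge $[a,b]$ with label $\alpha$. Let $d$ be the component of
$b-a$ orthogonal to $\theta$, so that $|d|\le D$ and
$|d-(b-a)|<\delta_\alpha$. Consider the holomorphic map
$$\phi(t)=p+iy'+td+i\kappa t^2\theta$$
on the rectangle
$R=\{t=\sigma+i\tau\mid-q\le\sigma\le1-q,\ |\tau|\le H\}$. This rectangle
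contains $0$, and $\phi(0)=p+iy'$. We have
\begin{align*}
\re\phi&=a+(q+\sigma)(b-a)+
\bigl[\,p'+\sigma(d-(b-a))-2\kappa\sigma\tau\,\theta\,\bigr],\\
\im\phi&=y_0+(y'-y)+\kappa\sigma^2\theta+
\bigl[\,(s-\kappa\tau^2)\theta+\tau d\,\bigr].
\end{align*}
Since $|\sigma|\le1$, the bracket in the first line has length at most
$3\delta_\alpha$. Thus $\re\phi\in X$ on all of $R$, and
$\re\phi\in P+\Lambda$ on the two sides $\sigma=-q$ and $\sigma=1-q$. As
$d\perp\theta$, the second line gives
$$\dist(\im\phi,\Gamma^\circ)\le
\ell+1+\sqrt{(s-\kappa\tau^2)^2+\tau^2D^2}.$$
This is at most $\rho$ on all of $R$. On the two ends $\tau=\pm H$ we have
$s-\kappa\tau^2=H^2D^2$, so there it is at most $\ell+2+H^2D^2=s-1$.

Consequently $|g\circ\phi|\le M_0$ on the sides of $R$, by periodicity,
and $|g\circ\phi|\le M(s-1)$ on its ends. The maximum modulus principle
gives \eqref{eq: goal}.
\end{proof}

To finish, suppose $M(s)>M_0$. By Lemma \ref{lem: push}, $M(s)=M(r)$ for
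some $r<s$. So the maximum of $|g|$ on $X+iY_s$ is attained at a point
$x+iy$ with $y$ in the interior of $Y_s$. Since $X$ is invariant under
$W^\perp$, the modulus of the entire function
$$z\mapsto g(x+iy+z),\qquad z\in(W^\perp)_\IC,$$
has a local maximum at $0$, and the function is therefore constant. Choose
$z\in W^\perp$ with $x+z\in P$. Then $M(s)=|g(x+z+iy)|\le M_0$, a
contradiction.
\end{proof}

\section{Bounded Analogues}\label{sn: bounded}

Cartwright's theorem is the counterpart of Carlson's in which the values
on the integers are bounded rather than zero. In one variable the sets for
which it holds were characterised by Blank--Ulanovskii \cite{BU}. For
sufficient conditions in several variables see \cite{LR} and the
references there. We use it in the following form.

\begin{thm}[Cartwright \cite{Cartwright}, see {\cite[\S10.2]{Boas}}]
\label{thm: cartwright}
For each $a<\pi$ there is a constant $B(a)$ such that every entire
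function $\varphi$ of exponential type with
$\varphi(i\tau)=O(e^{a|\tau|})$ satisfies
$\sup_\IR|\varphi|\le B(a)\sup_\IZ|\varphi|$.
\end{thm}

\begin{prop}
The following are equivalent.

1). Every $f\in\cE(\IR^n,Q)$ which is bounded on $L$ is bounded on $\IR^n$.

2). $Q$ lies in a parallelepiped whose translates by $2\pi L^*$ tile
$\IR^n$.
\end{prop}

\begin{proof}
Take $\Delta=\Gamma=\IR^n$. By Corollaries \ref{cor: criterion} and
\ref{cor: tiling}, 2) says that $W=\IR^n$. Suppose $f$ is bounded on $L+V$
and $v\ne0$ is $V$-admissible. For $\xi\in L+V$ apply Theorem
\ref{thm: cartwright} to $e^{ict}f(\xi+tv)$, with $a,c$ as in Lemma
\ref{lem: line}. Since $a$ does not depend on $\xi$, this shows $f$ is
bounded on $L+V+\IR v$. Hence a function bounded on $L$ is bounded on
$L+W$, and 2) implies 1).

If 2) fails there is a non-zero $f\in\cE(\IR^n,Q)$ vanishing on $L$. For
each real $b$ the function $e^{b\zeta_1}f(\zeta)$ is also in the class and
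vanishes on $L$. Choose $\xi\in\IR^n$ with $f(\xi)\ne0$. If 1) held then
the restriction of $f$ to the line through $\xi$ parallel to the first
axis would decay faster than any exponential on the reals. This is
impossible for a non-zero function of exponential type
\cite[Ch.~5]{Boas}.
\end{proof}

Any parallelepiped tiles under the lattice spanned by its edges. So for
both theorems the infimum of the densities of the lattices which work for
$Q$ is
$$(2\pi)^{-n}\inf\{\operatorname{vol}\Pi\mid
\Pi\supset Q\text{ a parallelepiped}\}.$$
For a ball of radius $r$ this is $(r/\pi)^n$, by Hadamard's inequality,
and it is attained by a cubic lattice in every dimension. The
corresponding question for band-limited functions is the problem of the
densest lattice packing of spheres \cite{PM}.

\appendix
\section{Growth Calculation}

\begin{proof}[Proof of Lemma \ref{lem: line}]
Fix $\xi\in\inte\Gamma$. We first show that
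\begin{equation}\label{eq: growth}
\log|f(\xi+i\eta)|\le h_K(\eta)+O\bigl(\log(2+|\eta|)\bigr)
\qquad(\eta\in\IR^n).
\end{equation}
Put $r=2+|\eta|$ and consider the function
$$u(t)=\log|f(t\xi+i\eta)|-h_K(\eta)-\log M$$
on the half-disc $\re t\ge0$, $|t|\le r$. It is upper semicontinuous, and
subharmonic (or identically $-\infty$) inside. By \eqref{eq: class} there
is a constant $b>0$, independent of $\eta$, such that $u\le br$ on the
semicircle and
$$u(i\tau)\le h_K(\eta+\tau\xi)-h_K(\eta)\le b|\tau|$$
on the diameter. Seen from $t=1$, the harmonic measure of the semicircle
is $\frac4\pi\arctan\frac1r$. On the diameter the harmonic measure is at
most that of the half-plane, namely $d\tau/\pi(1+\tau^2)$. Therefore
$$u(1)\le\frac{4b}\pi+\frac b\pi\int_{-r}^r\frac{|\tau|\,d\tau}{1+\tau^2}
=\frac b\pi\bigl(4+\log(1+r^2)\bigr),$$
which is \eqref{eq: growth}.

For real $\tau$ we have $h_K(\tau v)=c\tau+a_0|\tau|$, where
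$$c=\tfrac12\bigl(h_K(v)-h_K(-v)\bigr),\qquad
a_0=\tfrac12\bigl(h_K(v)+h_K(-v)\bigr)<\tfrac12w(v)\le\pi.$$
Apply \eqref{eq: growth} with $\xi=\re\zeta$ and $\eta=\im\zeta+\tau v$.
Since $|\varphi(i\tau)|=e^{-c\tau}|f(\zeta+i\tau v)|$, this gives
$$\log|\varphi(i\tau)|\le a_0|\tau|+O\bigl(\log(2+|\tau|)\bigr),$$
and we may take $a=(a_0+\pi)/2$.
\end{proof}

\end{document}
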